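\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{rhp}[Theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

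\title{Painlev\'e-III B\"acklund Chains Under the $D_6\to D_8$ Confluence:\\ Arbitrary Monodromy Data and the Sharp Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated application of Gromak's B\"acklund transformation to a solution $u_0(x)$ of Painlev\'e-III$(D_6)$ produces solutions $u_n(x)$ with parameters $(\alpha+4n,\beta+4n)$. For generic monodromy data, Barhoumi, Lisovyy, Miller and Prokhorov proved that the even and odd subsequences of $u_n(z/n)$ tend to solutions of Painlev\'e-III$(D_8)$, on compact sets free of zeros and poles. We determine the large-$n$ behavior of every infinite chain, for all $\alpha$ and $\beta$. There is a $D_8$ limit except for two one-parameter families, on which $u_n(x)\sim x/n$ and $u_n(x)\sim-n/x$. After a suitable normalization, the chordal distance to the limit is $\Oo\big(n^{-2}(1+|z|)^{3/2}\big)$ on whole sectors $0<|z|<\infty$, zeros and poles included. The $D_8$ approximation therefore holds for $|x|=o(n^{1/3})$. We prove that this range and the rate $n^{-2}$ are sharp for every nonconstant limit, and we give an asymptotic expansion to all orders.
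\end{abstract}

\section{Introduction}

Our subject is the behavior of a solution of the third Painlev\'e equation under many applications of one B\"acklund transformation. It was shown in \cite{BLMP} that a generic solution, viewed close to the origin, degenerates to a solution of the equation of type $D_8$. Here we find what happens to all the other solutions, and how far from the origin the $D_8$ description remains correct.

\subsection{B\"acklund chains and monodromy triples}

The equations PIII$(D_6)$ and PIII$(D_8)$ are
\begin{align}
u''&=\frac{(u')^2}{u}-\frac{u'}{x}+\frac{\alpha u^2+\beta}{x}+4u^3-\frac4u,\label{D6}\\
U''&=\frac{(U')^2}{U}-\frac{U'}{z}+\frac{4U^2+4}{z}.\label{D8}
\end{align}
By the Painlev\'e property \cite{GLS}, local solutions continue meromorphically to the Riemann surface $\mathcal R$ of the logarithm, and we always regard them as functions on $\mathcal R$. Gromak's transformation \cite{Gromak}
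\begin{equation}\label{Gromak}
\hat u=\frac{2xu'+4xu^2+4x-(\beta+2)u}{u\,\big(2xu'+4xu^2+4x+(\alpha+2)u\big)}
\end{equation}
raises both $\alpha$ and $\beta$ by $4$. The sequence $(u_n)$ of iterates of $u_0$ will be called a \emph{chain}. It is \emph{infinite} if every $u_n$ is defined and not identically zero. We write
\[
a=\alpha/4,\qquad b=\beta/4,\qquad a_n=a+n,\qquad b_n=b+n,\qquad \vartheta=x\,\dd/\dd x .
\]
Both equations have the form
\begin{equation}\label{both}
\vartheta^2\log u=4x\big(au+bu^{-1}\big)+4\kappa x^2\big(u^2-u^{-2}\big).
\end{equation}
Here $\kappa=1$ for \eqref{D6}, while $\kappa=0$, $a=b=1$, $(x,u)=(z,U)$ for \eqref{D8}. Put
\begin{equation}\label{pfg}
p=\frac{\vartheta\log u+1}{4}+\frac{\kappa x}{2}\Big(u+\frac1u\Big),\qquad
f=x\Big(\frac a2+\kappa p\Big),\qquad g=\frac xu\Big(\frac{b+\kappa}2-\kappa p\Big).
\end{equation}
With a dot denoting $\lambda\,\dd/\dd\lambda$, we attach to a solution the linear system
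\begin{equation}\label{Lax}
\dot\psi=\bA\psi,\qquad
\bA=\begin{bmatrix}d&\lambda-u\\ f+g\lambda^{-1}&-d\end{bmatrix},\qquad d=p-\frac{\kappa x}{2}\big(\lambda+\lambda^{-1}\big).
\end{equation}
For $\kappa=1$ this is a gauge form of the Jimbo--Miwa system \cite{JM}.

\begin{Definition}\label{def:triple}
On the space of solutions of \eqref{Lax}, let $(M\psi)(\lambda)=\psi(\ee^{2\pi\ii}\lambda)$. Let $v_\infty$ be the line of solutions that decay exponentially as $\lambda\to\infty$ along $\arg\lambda=-\arg x$. Let $v_0$ be the line of those that decay exponentially as $\lambda\to0$ along $\arg\lambda=\arg x-\pi$. The isomorphism class of $(M,v_\infty,v_0)$ is the \emph{triple} of the solution. It is \emph{cyclic} if neither line is invariant under $M$.
\end{Definition}

The triple does not depend on $x$ (Lemma~\ref{lem:iso}). In the notation of \cite[Section 4]{BLMP}, $v_0$ is invariant exactly when the Stokes multiplier $s_1^\infty$ vanishes, and $v_\infty$ exactly when $s_2^0$ vanishes; see Remark~\ref{rem:cubic}.

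\subsection{Results}

The result we improve is \cite[Theorem 1.4]{BLMP}. It states that $u_{2j}(z/2j)\to U(z)$ and $u_{2j+1}(z/(2j+1))\to-1/U(z)$ for a solution $U$ of \eqref{D8}, uniformly on compact sets avoiding the origin and the zeros and poles of $U$. Its hypothesis is that the data be generic: $M$ must have distinct eigenvalues, and these must differ from the formal monodromy eigenvalues at both singular points. In particular, all four Stokes multipliers must be nonzero.

Let $\dist$ be the chordal distance on the Riemann sphere, and let $S_\Theta=\{z\in\mathcal R:|\arg z|\le\Theta\}$. For large $n$ set, with principal roots,
\begin{equation}\label{Un}
U_n(z)=\sqrt{\frac{a_n}{b_n}}\;u_n\Big(\frac{z}{\sqrt{a_nb_n}}\Big).
\end{equation}
Given $U$, let $U^{[n]}=U$ for even $n$ and $U^{[n]}=-1/U$ for odd $n$.

\begin{Theorem}\label{thm:main}
Let $\alpha,\beta\in\C$ and $\Theta>0$, and let $(u_n)$ be any infinite chain. Exactly one of the following cases occurs.
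\begin{enumerate}
\item[\rm(i)] The triple of $u_0$ is cyclic. Then a unique solution $U$ of \eqref{D8} has the same triple, and there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{main}
\dist\big(U_n(z),U^{[n]}(z)\big)\le C\,\frac{(1+|z|)^{3/2}}{n^2}\qquad\text{for all } z\in S_\Theta .
\end{equation}
\item[\rm(ii)] The line $v_0$ is invariant, and either $v_\infty$ is not or $\re(a-b)<0$. Then
\[
u_n(x)=\frac{x}{b_n}\Big(1+\Oo\big(|x|^2n^{-2}\big)\Big).
\]
\item[\rm(iii)] The line $v_\infty$ is invariant, and either $v_0$ is not or $\re(a-b)>0$. Then
\[
u_n(x)=-\frac{a_n}{x}\Big(1+\Oo\big(|x|^2n^{-2}\big)\Big).
\]
\end{enumerate}
The estimates in {\rm(ii)} and {\rm(iii)} hold as $n\to\infty$, uniformly for $x\in S_\Theta$ with $|x|\le c_*n$, where $c_*>0$ is an absolute constant. Both lines can be invariant only if $a-b$ is an odd integer.

If $a+b+1\notin\{0,-2,-4,\dots\}$, then every solution of \eqref{D6} generates an infinite chain. In this case $u_0\mapsto U$ is a bijection from the solutions of type {\rm(i)} onto the set of all solutions of \eqref{D8}, and the solutions of each of the types {\rm(ii)} and {\rm(iii)} are parametrized by $\C$.
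\end{Theorem}

For the excluded values of $a+b+1$, the last paragraph applies after the chain is started at a later index. The theorem shows that $u_n(z/n)$ has $D_8$ limits if and only if $s_1^\infty s_2^0\neq0$. Resonant and non-diagonalizable monodromy cause no exception.

Estimate \eqref{main} gives uniform approximation for $0<|x|\le o(n^{1/3})$. In particular, for fixed $x$,
\[
\dist\big(u_n(x),U^{[n]}(\sqrt{a_nb_n}\,x)\big)=\Oo\big(n^{-1/2}\big).
\]
Since $n\mapsto u_n(x)$ solves the alternate discrete Painlev\'e-II equation \cite{FGR}, which is \eqref{dP} below, this describes the large-$n$ behavior of its general solution. Our second theorem refines \eqref{main} and shows that it is sharp.

\begin{Theorem}\label{thm:sharp}
Consider a chain of type {\rm(i)} and put $P=zU'/U$.
\begin{enumerate}
\item[\rm(a)] There are functions $\varphi_{jk}$, depending only on $U$ and holomorphic off its zeros and poles, with the following property. For any $N\ge1$, $L>1$, $\Theta>0$ and large even $n$,
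\begin{equation}\label{expansion}
\frac{U_n(z)}{U(z)}=1+\sum_{0<j+k<N}\frac{\varphi_{jk}(z)}{a_n^{2j}b_n^{2k}}+\Oo\bigg(\frac{(1+|z|)^{3N/2}}{n^{2N}}\bigg),
\end{equation}
uniformly for $z\in S_\Theta$ with $L^{-1}\le|U(z)|\le L$ and $(1+|z|)^{3/2}n^{-2}$ sufficiently small. For odd $n$ the same holds with $-1/U$ in place of $U$. The first coefficients are
\begin{equation}\label{phi}
\begin{aligned}
\varphi_{10}&=-\frac{(P^2-1)(P-3)}{48}+\frac z6\Big((P-2)U-\frac{P-1}{U}\Big),\\
\varphi_{01}&=-\frac{(P^2-1)(P+3)}{48}+\frac z6\Big((P+1)U-\frac{P+2}{U}\Big).
\end{aligned}
\end{equation}
\item[\rm(b)] Suppose $U$ is not constant. Then $\varphi_{10}+\varphi_{01}\not\equiv0$, so the rate $n^{-2}$ is exact. Moreover, for every $\Theta>\pi$ and every $\gamma>0$,
\[
\limsup_{n\to\infty}\ \sup\big\{\dist\big(U_n(z),U^{[n]}(z)\big):z\in S_\Theta,\ |z|\le\gamma n^{4/3}\big\}>0 .
\]
\end{enumerate}
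\end{Theorem}

Returning to the scaling of \cite{BLMP}, we get for even $n$, locally uniformly off the zeros and poles of $U$,
\[
u_n(z/n)=U+\frac{(\beta-\alpha)U+(\alpha+\beta)zU'}{8n}+\Oo\big(n^{-2}\big).
\]
So the term of order $1/n$ comes entirely from the normalization.

The rational solutions $u_n(x;m)$ arise from $u_0\equiv1$ and $a=-b=m$. For them, $s_1^\infty$ and $s_2^0$ are nonzero multiples of $1/\Gamma(\frac12-m)$ and $1/\Gamma(\frac12+m)$; see \cite{BMS} and \cite[Section 4]{BLMP}. Theorem~\ref{thm:main} therefore covers all $m$.

\begin{Corollary}
If $m\notin\mathbb Z+\frac12$, then \eqref{main} holds for the rational solutions on the whole $z$-plane, with $U$ as in {\rm\cite[Theorem 1.1]{BLMP}}. The values $m=\frac12,\frac32,\dots$ are of type {\rm(ii)}, and the values $m=-\frac12,-\frac32,\dots$ are of type {\rm(iii)}.
\end{Corollary}

We now describe the relation to earlier work. The idea of solving a Riemann--Hilbert problem with Whittaker parametrices that degenerate to Bessel parametrices is taken from \cite{BLMP}. We change it in two ways. First, we build the parametrices from one decaying solution and its continuation, so that $M$ is never diagonalized. Second, we perturb the exact $D_8$ system, after a change of spectral variable of Langer--Olver type \cite{Olver}, which makes the estimates uniform in $z$. This needs an energy bound for \eqref{D8}. Bounds of that kind were obtained geometrically for Painlev\'e-I in \cite{DJ} and for PIII$(D_6)$ in \cite{JR}. We prove ours with a Lyapunov function.

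Bothner and Miller \cite{BM} analyzed the rational solutions on the scale $x=ny$ with $y$ away from the origin, including half-integer $m$. Pan and Prokhorov \cite{PP} observed that the Bessel function solutions violate the genericity hypothesis. They computed the behavior of these solutions as $x\to0$ for fixed parameters, and the leading terms of (ii) and (iii) occur in their formul\ae. Removing a $1/n$ correction by adjusting the scaling is familiar from the hard edge of random matrix theory \cite{FT}. The contraction on sequences in Section~\ref{sec:exc} is a device used for another discrete Painlev\'e equation in \cite{CLV}.

\subsection{Overview of the paper}

Section~\ref{sec:D6} sets up the linear systems and their monodromy data. Section~\ref{sec:par} constructs the parametrices. Section~\ref{sec:D8} contains the existence statement and the energy bound for PIII$(D_8)$. We prove Theorem~\ref{thm:main} for cyclic triples in Section~\ref{sec:cyc}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The remaining chains are treated in Section~\ref{sec:exc}.

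\section{General monodromy data: Painlev\'e-III$(D_6)$}\label{sec:D6}

\subsection{Admissible matrices}

For a traceless matrix $\bA(\lambda)$ define its \emph{reflection}
\[
\check\bA(\lambda)=\begin{bmatrix}\frac12-A_{11}(\ell)&\lambda A_{12}(\ell)\\ \lambda^{-1}A_{21}(\ell)&A_{11}(\ell)-\frac12\end{bmatrix},\qquad \ell=\ee^{-\ii\pi}\lambda^{-1}.
\]
If $\dot\psi=\bA\psi$, then $\check\psi(\lambda)=\ell^{-\sigma_3/2}\psi(\ell)$ solves the system with matrix $\check\bA$. The reflection exchanges the two rays of Definition~\ref{def:triple} and replaces $M$ by $-M^{-1}$.

\begin{Definition}
Let $V(\lambda)$ be a linear combination of $\lambda^{\pm1}$ and $\lambda^{\pm2}$. A traceless Laurent polynomial matrix $\bA$ with $A_{12}\not\equiv0$ is \emph{$V$-admissible} if, as $\lambda\to\infty$,
\[
\bA,\ \check\bA=\Oo(\lambda),\qquad -\det\bA=V(\lambda)+\Oo(1),\qquad -\det\check\bA=V(-1/\lambda)+\Oo(1).
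\]
\end{Definition}

The entry $A_{12}$ is then a polynomial of degree at most one. Let $u(\bA)\in\C\cup\{\infty\}$ be its zero. If $u(\bA)\ne0,\infty$, let $q(\bA)=A_{11}(u(\bA))$. The matrix \eqref{Lax} is admissible with
\begin{equation}\label{V}
V=\frac x2\big(a\lambda-b\lambda^{-1}\big)+\frac{\kappa x^2}{4}\big(\lambda^2+\lambda^{-2}\big),\qquad u(\bA)=u,\qquad q(\bA)=\frac{\vartheta\log u+1}{4}.
\end{equation}
Thus $(u,q)$ encodes the Cauchy data of the solution at $x$.

A change of unknown $\psi\mapsto\bT\psi$ with $\bT$ holomorphic and invertible at $\infty$, of constant determinant, alters $\det\bA$ only by $\Oo(1)$ there. By a \emph{gauge transformation} we mean one in which $\bT$ is holomorphic and invertible on $0<|\lambda|\le\infty$, and $\lambda^{-\sigma_3/2}\bT\lambda^{\sigma_3/2}$ is so at $0$. By Liouville's theorem these are the matrices
\[
\bT=\begin{bmatrix}t_1&0\\k_0+k_1\lambda^{-1}&t_2\end{bmatrix},\qquad t_1t_2\neq0 .
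\]
They preserve admissibility, $u(\bA)$ and $q(\bA)$.

If $u=u(\bA)\neq0,\infty$, we can use them to make $A_{12}=\lambda-u$ and $A_{11}$ constant. The determinant conditions then force the normal form
\begin{equation}\label{normal}
\begin{bmatrix}q&\lambda-u\\ \dfrac{V(\lambda)-V(u)}{\lambda-u}&-q\end{bmatrix}.
\end{equation}
Hence such a matrix is determined up to gauge by $(u,q)$.

\subsection{Monodromy data}

Let $\bA$ be admissible for \eqref{V} with $\kappa=1$. Besides $v_\infty$ and $v_0$, consider the lines $w_\infty$ and $w_0$ of solutions that decay exponentially as $\lambda\to\infty$ along $\arg\lambda=\pi-\arg x$, and as $\lambda\to0$ along $\arg\lambda=\arg x-2\pi$. We use the classical theory of irregular singular points \cite{FIKN,Sibuya} in the following form. The four lines depend holomorphically on the coefficients. There are independent constant vectors $\mathbf k_\pm$ such that $v_\infty$ and $w_\infty$ are spanned by solutions with the asymptotics
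\begin{equation}\label{asy}
\begin{aligned}
&\ee^{-x\lambda/2}\lambda^{-a/2}\big(\mathbf k_-+\Oo(\lambda^{-1})\big),&&|\arg(x\lambda)|<\tfrac{3\pi}2,\\
&\ee^{x\lambda/2}\lambda^{a/2}\big(\mathbf k_++\Oo(\lambda^{-1})\big),&&|\arg(x\lambda)-\pi|<\tfrac{3\pi}2 .
\end{aligned}
\end{equation}
These extend to full expansions in $\lambda^{-1}$. The reflection gives the corresponding statements at $0$.

In particular $v_\infty\ne w_\infty$ and $v_0\ne w_0$. For $\psi\in v_\infty$, the leading terms of $M^{-1}\psi$ and $\ee^{\ii\pi a}\psi$ agree on the ray $\arg(x\lambda)=\pi$. This and its reflection give
\begin{equation}\label{w}
\big(M^{-1}-\ee^{\ii\pi a}\big)v_\infty\subset w_\infty,\qquad \big(M+\ee^{\ii\pi b}\big)v_0\subset w_0 .
\end{equation}
So if $v_\infty$ is invariant, its eigenvalue is $\ee^{-\ii\pi a}$, and otherwise $w_\infty$ is determined by $(M,v_\infty)$. Likewise, if $v_0$ is invariant, its eigenvalue is $-\ee^{\ii\pi b}$, and otherwise $w_0$ is determined by $(M,v_0)$.

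\begin{Lemma}\label{lem:unique}
Two matrices that are admissible for the same potential \eqref{V} with $\kappa=1$, and have isomorphic data $(M,v_\infty,w_\infty,v_0,w_0)$, are gauge equivalent. If the triples are cyclic, it suffices that the triples be isomorphic.
\end{Lemma}

\begin{proof}
Choose fundamental matrices $\Psi$, $\widetilde\Psi$ in which the data coincide. Then $\bT=\widetilde\Psi\Psi^{-1}$ is single-valued with constant determinant. Apply \eqref{asy} to the pair of lines $(v_\infty,w_\infty)$ for $0\le\arg(x\lambda)\le\pi$, and to $(M^{-1}v_\infty,w_\infty)$ for $\pi\le\arg(x\lambda)\le2\pi$. This shows that $\bT$ is bounded at $\infty$. The same argument for the reflected systems shows that $\lambda^{-\sigma_3/2}\bT\lambda^{\sigma_3/2}$ is bounded at $0$. The last assertion follows from \eqref{w}.
\end{proof}

\subsection{Isomonodromy and Schlesinger transformations}

\begin{Lemma}\label{lem:iso}
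Let $u$ solve \eqref{both}, with $\kappa=0$ or $1$.
\begin{enumerate}
\item[\rm(a)] The operator $M$ and the lines of decaying solutions are independent of $x$, up to isomorphism.
\item[\rm(b)] The map $u\mapsto\hat u=-g/f$ preserves the lines and replaces $M$ by $-M$. It is \eqref{Gromak} if $\kappa=1$, and $U\mapsto-1/U$ if $\kappa=0$.
\item[\rm(c)] The symmetry $(u,a,b)\mapsto(-1/u,b,a)$ commutes with this map. It exchanges the lines at $0$ and $\infty$ and replaces $M$ by $-M^{-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Equation \eqref{both} is equivalent to
\begin{equation}\label{ham}
\vartheta u=(4p-1)u-2\kappa x(u^2+1),\qquad \vartheta p=2(uf+g).
\end{equation}
This is the compatibility condition of \eqref{Lax} with $\vartheta\psi=\mathbf B\psi$, where $\mathbf B$ is traceless and
\[
B_{11}=p-\tfrac12-\kappa xu-\tfrac{\kappa x}{2}\big(\lambda-\lambda^{-1}\big),\qquad B_{12}=\lambda+u,\qquad B_{21}=f-g\lambda^{-1}.
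\]
So $M$ is constant. The matrix $\mathbf B-\bA$ is bounded at $\infty$, and $\mathbf B+\bA$ is bounded at $0$. Hence a joint solution changes by a bounded matrix factor when $x$ varies with $x\lambda$, respectively $x/\lambda$, held fixed. Exponential decay on the rays is therefore preserved.

(b) The explicit forms of $\hat u$ follow from \eqref{pfg}. From \eqref{ham} we get $\vartheta\log\hat u=1-4p+2\kappa x(\hat u+1/\hat u)$, that is,
\begin{equation}\label{phat}
\hat p=\tfrac12-p+\kappa x\big(\hat u+1/\hat u\big).
\end{equation}
The vector $(\lambda^{1/2}\psi_2,f\lambda^{-1/2}\psi_1)$ solves a traceless system with first row $(\frac12-d,\lambda-\hat u)$ and lower left entry $f(1-u/\lambda)$. Adding $\kappa x(1-1/(\hat u\lambda))$ times its first component to the second gives
\begin{equation}\label{Schl}
\hat\psi=\begin{bmatrix}0&\lambda^{1/2}\\ f\lambda^{-1/2}&\kappa x\big(\lambda^{1/2}-\lambda^{-1/2}/\hat u\big)\end{bmatrix}\psi .
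\end{equation}
This vector solves \eqref{Lax} for $(\hat u,\hat p,a+\kappa,b+\kappa)$. The matrix in \eqref{Schl} has algebraic growth and changes sign around the origin, which proves (b).

(c) The reflection takes $(u,q,V(\lambda))$ to $(-1/u,\frac12-q,V(-1/\lambda))$. Commutation follows from \eqref{Gromak}.
\end{proof}

Let $\kappa=1$. If $f$ or $g$ vanishes identically, then $p$ is constant, so both vanish by \eqref{ham}. Since $f+ug=x(a+b+1)/2$, this requires $a+b+1=0$. The inverse transformation is obtained by solving \eqref{phat} for $p$ and $\hat u=-g/f$ for $u$. There $\vartheta p=2x\big((p-\frac{b+1}2)/\hat u-(p+\frac a2)\hat u\big)$, so it can fail only under the same condition. Hence \eqref{Gromak} is a bijection between solution sets whenever $a+b+1\ne0$.

\begin{Remark}\label{rem:cubic}
The substitution $\lambda\mapsto\ii/\lambda$ makes the system of \cite[Section 4]{BLMP} admissible, with the data \eqref{V}. The lines $v_0$ and $v_\infty$ are spanned by the second column of the canonical solution $\mathbf\Psi_2^{(\infty)}$ and the first column of $\mathbf\Psi_2^{(0)}$ of that paper. This gives the criterion in terms of $s_1^\infty$ and $s_2^0$. For a cyclic triple, choose vectors spanning the two lines and put
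\[
y_1=k\det(Mv_0,v_\infty),\qquad y_2=k\det(v_0,v_\infty),\qquad y_3=-\Tr M,
\]
where $k^{-2}=-\det(v_0,Mv_0)\det(v_\infty,Mv_\infty)$. Then $y_1y_2y_3+y_1^2+y_2^2+1=0$. On generic data these expressions reduce to the formul\ae\ for $y_1,y_2,y_3$ in \cite[Theorem 1.4]{BLMP}. The confluence map thus simply forgets $w_\infty$ and $w_0$.
\end{Remark}

\section{Bessel and Whittaker parametrices}\label{sec:par}

In this section a prime denotes $\zeta\,\dd/\dd\zeta$. Fix $\mu\in\C$ and consider
\begin{equation}\label{model}
h''=Q_\epsilon h,\qquad Q_\epsilon=\mu^2+\tfrac12\zeta+\tfrac14\epsilon^2\zeta^2,
\end{equation}
where $\epsilon=0$ or $|\arg\epsilon|\le\pi/8$. Let $h_\epsilon$ be a solution that decays as $\zeta\to+\infty$. We take $h_0=K_{2\mu}(\sqrt{2\zeta})$. For $\epsilon\ne0$, $h_\epsilon$ is a multiple of $\zeta^{-1/2}W_{-1/(2\epsilon),\mu}(\epsilon\zeta)$. Put
\[
\mathbf h_\epsilon=(h_\epsilon,h_\epsilon')^{\top},\qquad \Phi_\epsilon(\zeta)=\big[\mathbf h_\epsilon(\zeta),\ \mathbf h_\epsilon(\ee^{2\pi\ii}\zeta)\big],\qquad \bD=\zeta^{\sigma_3/4}.
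\]
The exponents of \eqref{model} at $0$ are $\pm\mu$. By the Cayley--Hamilton theorem, for every $\epsilon$,
\begin{equation}\label{comp}
\Phi_\epsilon\big(\ee^{2\pi\ii}\zeta\big)=\Phi_\epsilon(\zeta)\begin{bmatrix}0&-1\\1&2\cos2\pi\mu\end{bmatrix}.
\end{equation}
The asymptotics of $K_{2\mu}$ \cite[\S10.40]{DLMF} give a constant $\zeta_0$ such that
\begin{equation}\label{Bessel}
\bD\Phi_0=\mathbf K(\zeta)\,\ee^{-\sqrt{2\zeta}\sigma_3},\qquad \mathbf K^{\pm1}=\Oo(1),\qquad |\zeta|\ge\zeta_0,\quad -2\pi\le\arg\zeta\le0 .
\end{equation}

A \emph{standard path} runs inward along the positive axis and then along a circle centered at $0$, staying within $|\zeta|\ge\zeta_0$ and $|\arg\zeta|\le2\pi$. Along it $\re\sqrt\zeta$ decreases. Apply \eqref{Bessel} to $\Phi_0(\zeta)$ or to $\Phi_0(\ee^{-2\pi\ii}\zeta)$, according to the sign of $\arg\zeta$. For $\zeta$ later than $\tilde\zeta$ on a standard path, this yields
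\begin{equation}\label{prop}
\big\|\ee^{\sqrt{2\zeta}-\sqrt{2\tilde\zeta}}\,(\bD\Phi_0)(\zeta)\,(\bD\Phi_0)(\tilde\zeta)^{-1}\big\|\le C .
\end{equation}

\subsection{Comparison of the two models}

\begin{Lemma}\label{lem:model}
There are polynomial matrices $\bT_k(\zeta)$ with $\bT_0=\I$, $\deg\bT_1\le2$ and $\bD\bT_k\bD^{-1}=\Oo(|\zeta|^{3k/2})$ that have the following property. For every $N\ge1$ there is $c>0$ such that, with a suitable normalization of $h_\epsilon$,
\[
\bD\Big(\Phi_\epsilon\Phi_0^{-1}-\sum_{k<N}\epsilon^{2k}\bT_k\Big)\bD^{-1}=\Oo\Big(\big(|\epsilon|^2|\zeta|^{3/2}\big)^N\Big),\qquad \zeta_0\le|\zeta|\le c|\epsilon|^{-4/3}.
\]
\end{Lemma}

\begin{proof}
We seek $h^{(k)}=X_kh_0'+Y_kh_0$ with polynomials $X_k,Y_k$, starting from $h^{(0)}=h_0$, such that $h^{(k)\prime\prime}-Q_0h^{(k)}=\frac14\zeta^2h^{(k-1)}$. It suffices that
\[
Y_k'=\tfrac18\zeta^2X_{k-1}-\tfrac12X_k'',\qquad
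2Q_0X_k'+Q_0'X_k-\tfrac12X_k'''=\tfrac14\zeta^2Y_{k-1}-\tfrac18\big(\zeta^2X_{k-1}\big)'.
\]
The operator acting on $X_k$ maps $\zeta^j$ to $(j+\frac12)\zeta^{j+1}+j(2\mu^2-\frac12j^2)\zeta^j$. It is therefore a bijection from $\C[\zeta]$ onto $\zeta\C[\zeta]$, and the recursion can be solved. By induction, $\deg X_k\le(3k-1)/2$ and $\deg Y_k\le3k/2$. The matrices
\[
\bT_k=\begin{bmatrix}Y_k&X_k\\Y_k'+Q_0X_k&X_k'+Y_k\end{bmatrix}
\]
take $\mathbf h_0$ to $(h^{(k)},h^{(k)\prime})^\top$ and obey the stated bounds.

Let $\tilde h=\sum_{k<N}\epsilon^{2k}h^{(k)}$ and $\omega=|\epsilon|^2|\zeta|^{3/2}$. Then $\tilde h''-Q_\epsilon\tilde h=-\frac14\epsilon^{2N}\zeta^2h^{(N-1)}$. Enlarge $\zeta_0$ so that $\re Q_\epsilon\ge0$ on $[\zeta_0,\infty)$. There $|h_\epsilon|^2$ is convex in $\log\zeta$ and tends to zero, so it is positive and nonincreasing. Consequently, for $\zeta\ge\zeta_0$,
\[
\big|h_\epsilon\tilde h'-h_\epsilon'\tilde h\big|=\frac{|\epsilon|^{2N}}4\Big|\int_\zeta^\infty s\,h^{(N-1)}(s)h_\epsilon(s)\,\dd s\Big|\le C\omega^N|h_0(\zeta)h_\epsilon(\zeta)| .
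\]
As long as $\omega$ is small we have $|\tilde h|\ge\frac12|h_0|$, and so $(\log(h_\epsilon/\tilde h))'=\Oo(\omega^N)$. Normalize by $h_\epsilon(\zeta_0)=\tilde h(\zeta_0)$. Then $\mathbf e=\mathbf h_\epsilon-(\tilde h,\tilde h')^\top$ satisfies
\begin{equation}\label{err}
\ee^{\sqrt{2\zeta}}\bD\mathbf e=\Oo\big(\omega^N\big)
\end{equation}
on the positive axis.

The vector $\mathbf e$ solves the Bessel system with the extra term $\frac14\epsilon^2\zeta^2$ in the lower left entry, and with the forcing $(0,\frac14\epsilon^{2N}\zeta^2h^{(N-1)})^\top$. In the equation for $\ee^{\sqrt{2\zeta}}\bD\mathbf e$, these have sizes $\Oo(\omega)$ and $\Oo(\omega^N)$. By \eqref{prop} and Gronwall's inequality on circular arcs, \eqref{err} holds for $|\arg\zeta|\le2\pi$. The matrix to be estimated is $\bD[\mathbf e(\zeta),\mathbf e(\ee^{2\pi\ii}\zeta)](\bD\Phi_0)^{-1}$ with $-2\pi\le\arg\zeta\le0$, so \eqref{Bessel} finishes the proof.
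\end{proof}

\subsection{Reduction of a $D_8$ system to the Bessel model}

\begin{Lemma}\label{lem:WKB}
Let $|z|=\Lambda^2\ge1$. Let $\bA$ be traceless and holomorphic for $1\le|\lambda|<\infty$, with
\[
\|\bA\|\le K\Lambda|\lambda|,\qquad -\det\bA=\tfrac12z\lambda+\Oo(1),\qquad \Tr M=2\cos2\pi\mu .
\]
Then there are $R$ and $C$, depending only on $K$ and $\mu$, and a solution $\psi$ spanning $v_\infty$, such that
\begin{equation}\label{H}
[\psi,M\psi]=\bH(\lambda)\Lambda^{\sigma_3/2}\Phi_0(\zeta(\lambda)),\qquad |\lambda|\ge R .
\end{equation}
Here $\zeta(\lambda)/\lambda$ and $\bH$ are holomorphic on $R\le|\lambda|\le\infty$, with $|\zeta/(z\lambda)-1|\le C/|\lambda|\le\frac12$ and $\|\bH^{\pm1}\|\le C$. In particular, $v_\infty$ is not invariant.
\end{Lemma}

\begin{proof}
All constants below depend only on $K$ and $\mu$. For large $|\lambda|$, expand $\sqrt{-\det\bA}$ in half-integer powers of $\lambda$ and integrate term by term to define
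\[
\sqrt{2\zeta}=\int\sqrt{-\det\bA}\,\frac{\dd\lambda}{\lambda}=\sqrt{2z\lambda}\,\big(1+\Oo(\lambda^{-1})\big).
\]
Then $\zeta$ is a conformal coordinate near $\infty$. The system becomes $\psi'=\widetilde\bA\psi$, where $\widetilde\bA=\zeta\bA/\dot\zeta$ satisfies $\widetilde\bA^2=\frac12\zeta\,\I$.

Write $\bA=\Lambda(\lambda\mathbf N_1+\mathbf N_0+\cdots)$. The determinant condition says that $\mathbf N_1$ is nilpotent and $|\Tr\mathbf N_1\mathbf N_0|=\frac12$. Write $\mathbf N_1=\mathbf c\,\mathbf r$, with a unit row $\mathbf r$ and a column $\mathbf c$ such that $\mathbf r\mathbf c=0$. Let $\bG$ be the matrix with rows $\mathbf r$ and $\mathbf r\widetilde\bA/\Lambda$. It is bounded and holomorphic near $\infty$, and
\[
|\det\bG(\infty)|=|\mathbf r\mathbf N_0\mathbf c|/|\mathbf c|\ge1/(2K).
\]
So $\bG^{\pm1}=\Oo(1)$ and $\bG'=\Oo(\lambda^{-1})$ for large $|\lambda|$.

The vector $\mathbf y=\Lambda^{-\sigma_3/2}\bG\psi$ satisfies
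\[
\mathbf y'=\bigg(\begin{bmatrix}0&1\\Q_0&0\end{bmatrix}+\mathbf E\bigg)\mathbf y,\qquad
\mathbf E=\Lambda^{-\sigma_3/2}\bG'\bG^{-1}\Lambda^{\sigma_3/2}-\begin{bmatrix}0&0\\ \mu^2&0\end{bmatrix}.
\]
Since $\bD\Lambda^{-\sigma_3/2}$ has the size of $|\lambda|^{\sigma_3/4}$, we get $\bD\mathbf E\bD^{-1}=\Oo(|\lambda|^{-1/2})$. This is integrable against $\dd\zeta/\zeta$ on standard paths coming from $+\infty$. By \eqref{prop}, the Volterra equation on these paths has a solution with
\[
\ee^{\sqrt{2\zeta}}\bD(\mathbf y-\mathbf h_0)=\Oo\big(|\lambda|^{-1/2}\big),\qquad |\arg\zeta|\le2\pi .
\]
Let $\psi$ be the corresponding solution, and define $\bH$ by \eqref{H}. By \eqref{comp} and the value of $\Tr M$, the matrix $\bH$ is single-valued. By \eqref{Bessel}, for $-2\pi\le\arg\zeta\le0$,
\[
\bH=\bG^{-1}\Lambda^{\sigma_3/2}\bD^{-1}\big(\I+\Oo(|\lambda|^{-1/2})\big)\bD\Lambda^{-\sigma_3/2}.
\]
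The conjugation enlarges entries by at most $\Oo(|\lambda|^{1/2})$. So $\bH^{\pm1}$ is bounded, and hence holomorphic at $\infty$.
\end{proof}

The Volterra construction also shows that $v_\infty$ depends continuously on the coefficients of $\bA$.

\begin{Corollary}\label{cor:J}
In the setting of Lemma~\ref{lem:WKB}, fix $N\ge1$ and let $|\epsilon|^2\Lambda^3$ be sufficiently small. The matrix
\[
\bJ=\bH\Lambda^{\sigma_3/2}\,\Phi_\epsilon(\zeta)\Phi_0(\zeta)^{-1}\Lambda^{-\sigma_3/2}\bH^{-1}
\]
is single-valued on $R\le|\lambda|<\infty$, has constant nonzero determinant, and has the following properties.
\begin{enumerate}
\item[\rm(a)] The map $\psi\mapsto\bJ\psi$ takes $\bA$ to a matrix $\bA^\epsilon=\Oo(\lambda)$ with $-\det\bA^\epsilon=\frac14\epsilon^2z^2\lambda^2+\frac12z\lambda+\Oo(1)$. It preserves $M$ and $v_\infty$.
\item[\rm(b)] For $R\le|\lambda|\le4R$,
\[
\bJ=\I+\sum_{0<k<N}\epsilon^{2k}\bJ^{(k)}+\Oo\big((|\epsilon|^2\Lambda^3)^N\big),\qquad \bJ^{(k)}=\Oo\big(\Lambda^{3k}\big).
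\]
The $\bJ^{(k)}$ do not depend on $\epsilon$, and $\bJ^{(1)}$ has a pole of order at most two at $\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Single-valuedness follows from \eqref{comp}, and $\det\bJ$ is a ratio of Wronskians. We have $\bJ[\psi,M\psi]=\bH\Lambda^{\sigma_3/2}\Phi_\epsilon(\zeta)$. Hence $-\det\bA^\epsilon=Q_\epsilon(\zeta)\dot\zeta^2/\zeta^2+\Oo(1)$, and (a) follows from $\dot\zeta=z\lambda+\Oo(\lambda^{-1})$. On the annulus in (b), $|\zeta|\asymp\Lambda^2$, so $\bD\Lambda^{-\sigma_3/2}$ and its inverse are bounded. Now apply Lemma~\ref{lem:model}.
\end{proof}

\section{General monodromy data: Painlev\'e-III$(D_8)$}\label{sec:D8}

Here $V=\frac z2(\lambda-\lambda^{-1})$ and $\vartheta=z\,\dd/\dd z$. For a solution $U$ put
\[
P=\vartheta\log U,\qquad q=\tfrac14(P+1),\qquad E=q^2-V(U),\qquad \check E=\big(q-\tfrac12\big)^2-V(U).
\]
Equation \eqref{D8} reads $\vartheta q=z(U+1/U)$. It gives
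\begin{equation}\label{E}
\vartheta E=z/U,\qquad \vartheta\check E=-zU,\qquad E-\check E=P/4 .
\end{equation}
Thus $E$ is holomorphic at the poles of $U$, and $\check E$ is holomorphic at its zeros.

To work near poles, put $\eta=1/U$, $\xi=q/U$, $c_0=E-z\eta/2$ and $c_1=z/2+\eta c_0$. Then $\xi^2=\eta c_1$, and the matrix
\begin{equation}\label{sharp}
\bA^\sharp=\begin{bmatrix}\xi\lambda&1-\eta\lambda\\-\frac12z\lambda^{-1}+c_0+c_1\lambda&-\xi\lambda\end{bmatrix}
\end{equation}
has $-\det\bA^\sharp=V+E$ and is gauge equivalent to \eqref{normal}. In these variables \eqref{D8} becomes the polynomial system
\begin{equation}\label{poly}
\vartheta\eta=\eta-4\xi,\qquad \vartheta\xi=\xi+z(1+\eta^2)-4c_1,\qquad \vartheta E=z\eta .
\end{equation}
Along any solution of \eqref{poly} we have $\vartheta(\xi^2-\eta c_1)=2(\xi^2-\eta c_1)$, so the constraint is preserved. Poles of $U$ correspond to $\xi=\eta=0$, with arbitrary $E$. Near a pole $z_0$ we have $U\sim z_0/(2(z-z_0)^2)$.

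\subsection{The inverse monodromy problem}

The solvability of the $D_8$ inverse monodromy problem is known; see \cite{PS} and \cite[Section 9]{BLMP}. We include a proof in the present normalization.

\begin{Lemma}\label{lem:exist}
The triples of solutions of \eqref{D8} are exactly the cyclic triples with $\det M=1$.
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:WKB}, applied after rescaling $\lambda$ to the system and to its reflection, shows that the triple of a solution is cyclic.

Conversely, take a cyclic triple in $\C^2$ and set $z=1$. Choose $\mu$ with $2\cos2\pi\mu=\Tr M$ and a vector $v$ spanning $v_\infty$. The matrix $\Psi_\infty=\Phi_0(\lambda)[v,Mv]^{-1}$ has monodromy $M$, and $\Psi_\infty v$ decays on the positive axis. Let $\Psi_0(\lambda)$ be the analogous matrix for $(-M^{-1},v_0)$, evaluated at $\ee^{-\ii\pi}/\lambda$. Then $\lambda^{1/2}\Psi_0\Psi_\infty^{-1}$ is single-valued, holomorphic and invertible on $\C\setminus\{0\}$, with determinant proportional to $\lambda$.

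By Birkhoff's factorization theorem \cite{CG}, this matrix equals $\bH_0^{-1}\operatorname{diag}(\lambda^{-k},\lambda^{k+1})\bH_\infty$ for an integer $k\ge0$. Here $\bH_0$ is holomorphic and invertible on $\C$, and $\bH_\infty$ on $0<|\lambda|\le\infty$. Both have constant determinant, by Liouville's theorem. Put
\[
\Psi=\bH_\infty\Psi_\infty=\lambda^{(k+1/2)\sigma_3}\bH_0\Psi_0,\qquad \bA=\dot\Psi\Psi^{-1}.
\]
The entry $A_{12}$ is $\Oo(\lambda)$ at $\infty$ and $\Oo(\lambda^{2k})$ at $0$. It is not identically zero, because $-\det\bA=\frac12\lambda+\Oo(1)$ is not the square of a Laurent polynomial. Hence $k=0$, and $\bA$ is admissible with the given triple.

If $u(\bA)\ne0,\infty$, then $(u(\bA),q(\bA))$ are Cauchy data of the required solution.

If $u(\bA)=\infty$, a gauge transformation makes $A_{12}=1$ and $A_{11}$ a multiple of $\lambda$. The determinant conditions then force $\bA=\bA^\sharp$ with $\xi=\eta=0$ and some $E$. Solve \eqref{poly} with these initial values. This gives a solution of \eqref{D8} whose matrices \eqref{sharp} tend to $\bA$ as $z\to1$. In the basis $(\psi,M\psi)$ with $\psi\in v_\infty$, a triple is specified by $\Tr M$ and the position of $v_0$. Both are continuous in the coefficients, so the solution has the given triple.

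The case $u(\bA)=0$ follows by reflection.
\end{proof}

\subsection{An energy bound}

\begin{Lemma}\label{lem:energy}
For every solution of \eqref{D8} and every $\Theta$ there is a constant $C$ such that, on $S_\Theta$,
\[
|E|\le C(1+|z|)\quad\text{where } |U|\ge1,\qquad |\check E|\le C(1+|z|)\quad\text{where } |U|\le1 .
\]
\end{Lemma}

\begin{proof}
Let $\chi=\frac12+\frac1{16}\log|U|$ on the set $\Omega=\{\ee^{-8}\le|U|\le\ee^8\}$. Extend it by $1$ where $|U|>\ee^8$ and by $0$ where $|U|<\ee^{-8}$. The function
\[
\mathcal F=\chi|E|+(1-\chi)|\check E|
\]
is locally Lipschitz on $\mathcal R$. Along a ray, with $s=\log|z|$, \eqref{E} gives almost everywhere
\[
\mathcal F_s=\Oo(z)+\tfrac1{16}\mathbf 1_\Omega\,\big(|E|-|\check E|\big)\re P .
\]
On $\Omega$ we have $|E|=\frac1{16}|P+1|^2+\Oo(z)$ and $|\check E|=\frac1{16}|P-1|^2+\Oo(z)$. Therefore, on $\Omega$,
\begin{equation}\label{Pbound}
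|E|-|\check E|=\tfrac14\re P+\Oo(z),\qquad |P|^2\le32\mathcal F+C(1+|z|).
\end{equation}

For $|z|\le1$, the first relation gives $\mathcal F_s\ge-C|z|$ after completing the square in $\re P$. Hence $\mathcal F(z)\le\mathcal F(z/|z|)+C$.

For $|z|\ge1$, use $\big||E|-|\check E|\big|\le|P|/4$ and the second relation to get $\mathcal F_s\le\frac12\mathcal F+C|z|$.

Since $\mathcal F$ is bounded on the arc $|z|=1$ of $S_\Theta$, it follows that $\mathcal F\le C(1+|z|)$ on $S_\Theta$. Outside $\Omega$ this is the claim. On $\Omega$ the claim follows from \eqref{Pbound}.
\end{proof}

\section{Asymptotics for large $n$ and proof of Theorem~\ref{thm:main} for cyclic triples}\label{sec:cyc}

Let $|\arg a|,|\arg b|\le\pi/8$, and put $\epsilon=1/a$, $\delta=1/b$. The substitution $x=z/\sqrt{ab}$, $\lambda\mapsto\sqrt{b/a}\,\lambda$ turns the potential \eqref{V} with $\kappa=1$ into
\[
V_{\epsilon,\delta}=\frac z2\big(\lambda-\lambda^{-1}\big)+\frac{z^2}4\big(\epsilon^2\lambda^2+\delta^2\lambda^{-2}\big).
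\]
It turns $u(\bA)$ into $\sqrt{a/b}\,u(z/\sqrt{ab})$. The rays of Definition~\ref{def:triple} for $z$ and for $x$ differ by at most $\pi/8$, so by \eqref{asy} they define the same triple.

\begin{prop}\label{prop:main}
Let $U$ solve \eqref{D8}, and let $z\in S_\Theta$ be neither a zero nor a pole of $U$. Put $\omega=(|\epsilon|^2+|\delta|^2)(1+|z|)^{3/2}$. There are $c,C>0$, depending only on $U$ and $\Theta$, such that for $\omega\le c$ there is a $V_{\epsilon,\delta}$-admissible matrix $\bA^{\epsilon,\delta}$ with the triple of $U$ and
\[
\dist\big(u(\bA^{\epsilon,\delta}),U(z)\big)\le C\omega .
\]
\end{prop}

The proof uses the following problem twice.

\begin{rhp}\label{rhp}
Given a matrix $\bJ$ holomorphic on $r/2\le|\lambda|\le2r$, find $\bR_\pm$ with these properties:
\begin{itemize}
\item Analyticity: $\bR_+$ is holomorphic and invertible for $|\lambda|\le r$, and $\bR_-$ for $r\le|\lambda|\le\infty$.
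\item Jump condition: $\bR_+=\bR_-\bJ$ for $|\lambda|=r$.
\item Normalization: $\bR_+(0)=\I$.
\end{itemize}
\end{rhp}

If $\|\bJ-\I\|\le\omega$ with $\omega$ small, a Neumann series in the Wiener algebra gives the unique solution \cite{CG}. It satisfies $\bR_\pm=\I+\Oo(\omega)$ and depends analytically on $\bJ$. The linear term of $\bR_+$ is the part of $\bJ-\I$ with positive powers of $\lambda$. If $\det\bJ$ is constant, so are $\det\bR_\pm$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The reflection preserves chordal distance, so we may assume $|U(z)|\ge1$. Put $\Lambda=\max(1,|z|^{1/2})$ and $\varrho=\min(1,|z|)$. Then $|z|=\Lambda^2\varrho$, and $E=\Oo(\Lambda^2)$ by Lemma~\ref{lem:energy}.

\emph{Step 1: choice of gauge.} We claim that there are a matrix $\bA$, gauge equivalent to \eqref{normal}, and a number $m\in[\varrho,1]$ such that $A_{12}=\Lambda(1-\lambda/U)$ and
\begin{equation}\label{gauge}
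\bA=\Oo(\Lambda)\quad\text{for }\varrho\le|\lambda|\le1,\qquad m^{\sigma_3/2}\bA m^{-\sigma_3/2}=\Oo(\Lambda)\quad\text{for }|\lambda|=1/\varrho .
\end{equation}
If $|U|\ge1/\varrho$, then in \eqref{sharp} we have $c_0=\Oo(\Lambda^2)$, $c_1=\Oo(\Lambda^2\varrho)$ and $\xi=\Oo(\Lambda\varrho)$. In this case take $\bA=\Lambda^{\sigma_3/2}\bA^\sharp\Lambda^{-\sigma_3/2}$ and $m=1$. If $1\le|U|<1/\varrho$, then $q^2=E+V(U)=\Oo(\Lambda^2)$. In this case take $m=\varrho|U|$ and
\begin{equation}\label{gauge2}
\bA=\begin{bmatrix}q&\Lambda(1-\lambda/U)\\-\frac{z}{2\Lambda}\big(U+\lambda^{-1}\big)&-q\end{bmatrix}.
\end{equation}
Let $\Psi$ be a fundamental matrix for $\bA$.

\emph{Step 2: modification at $\infty$.} By \eqref{gauge}, Lemma~\ref{lem:WKB} applies to $m^{\sigma_3/2}\bA(\lambda/\varrho)m^{-\sigma_3/2}$, with $z/\varrho$ in place of $z$. Its constants depend only on $U$ and $\Theta$. Solve Problem~\ref{rhp} with $r=2R$ for the matrix $\bJ$ of Corollary~\ref{cor:J}, and then undo the scaling and the conjugation. This gives matrices $\bJ_\infty$, $\bR_\infty$ and $\bR_1=\bR_\infty\bJ_\infty$. The matrix $\bR_1$ is holomorphic for $|\lambda|\le2R/\varrho$ and equals $\I$ at $0$. By Schwarz's lemma,
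\[
m^{\sigma_3/2}(\bR_1-\I)m^{-\sigma_3/2}=\Oo(\omega\varrho|\lambda|).
\]
Since $m\ge\varrho$, we obtain $\bR_1=\I+\Oo(\omega)$ for $|\lambda|\le2$.

\emph{Step 3: modification at $0$.} By \eqref{gauge}, Corollary~\ref{cor:J} also applies to the reflection of $\bA(\varrho\lambda)$, with $z/\varrho$ and $\delta$ in place of $z$ and $\epsilon$. Undoing the reflection and the scaling gives a matrix $\bJ_0$ on $0<|\lambda|\le\varrho/R$. It equals $\I+\Oo(\omega)$ for $\varrho/(4R)\le|\lambda|\le\varrho/R$. Solve Problem~\ref{rhp} with $r=\varrho/(2R)$ and jump $\bR_1\bJ_0^{-1}$. Call the outer factor $\bR_2$ and the inner factor $\bR_0$.

\emph{Step 4: gluing.} The matrix
\[
\Psi^{\epsilon,\delta}=\begin{cases}\bR_2\bR_\infty\bJ_\infty\Psi,&|\lambda|\ge2R/\varrho,\\ \bR_2\bR_1\Psi,&\varrho/(2R)\le|\lambda|\le2R/\varrho,\\ \bR_0\bJ_0\Psi,&|\lambda|\le\varrho/(2R),\end{cases}
\]
has no jumps. It has constant determinant and the same monodromy as $\Psi$. The factor $\bR_2\bR_\infty$ is holomorphic and invertible at $\infty$. Because $\bR_0(0)=\I$, the matrix $\lambda^{-\sigma_3/2}\bR_0\lambda^{\sigma_3/2}$ is holomorphic and invertible at $0$. By Corollary~\ref{cor:J}(a), the matrix $\bA^{\epsilon,\delta}=\dot\Psi^{\epsilon,\delta}(\Psi^{\epsilon,\delta})^{-1}$ therefore satisfies the growth and determinant conditions for $V_{\epsilon,\delta}$, and it has the triple of $U$.

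For $\frac12\le|\lambda|\le2$ we have $\bR_2\bR_1=\I+\Oo(\omega)$. Hence $\bA^{\epsilon,\delta}=\bA+\Oo(\omega\Lambda)$ on $|\lambda|=1$. Thus $A_{12}^{\epsilon,\delta}/\Lambda$ is a polynomial of degree at most one whose coefficients are within $\Oo(\omega)$ of those of $1-\lambda/U$. It is not identically zero, and its zero lies within chordal distance $\Oo(\omega)$ of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for cyclic triples]
Lemma~\ref{lem:exist} gives a solution $U$ with the triple of $u_0$. By Lemma~\ref{lem:iso}(b), $u_n$ and $U^{[n]}$ have the same triple for every $n$. Apply Proposition~\ref{prop:main} to $U^{[n]}$ with $\epsilon=1/a_n$ and $\delta=1/b_n$. If $z$ is not a zero or pole of $U$ or $U_n$, Lemma~\ref{lem:unique} gives $u(\bA^{\epsilon,\delta})=U_n(z)$. This proves \eqref{main} at such points when $\omega\le c$. The bound is trivial when $\omega>c$, and it extends to the remaining points by continuity. It also shows that $U$ is unique.

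Now suppose $a+b+1\notin\{0,-2,\dots\}$, so that every step of the chain is a bijection. The map $u_0\mapsto U$ is injective by Lemma~\ref{lem:unique}. Given $U$, apply Proposition~\ref{prop:main} at a single point $z$, for a large even $n$. Then $u(\bA^{\epsilon,\delta})\ne0,\infty$, so $\bA^{\epsilon,\delta}$ provides Cauchy data of a solution $u_n$ with the triple of $U$. Inverting \eqref{Gromak} $n$ times gives $u_0$.
\end{proof}

\section{Higher-order terms and proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{The expansion}

Let $L^{-1}\le|U(z)|\le L$. The matrix \eqref{gauge2} then satisfies \eqref{gauge} with $m=\varrho$ and with constants depending on $L$. We use it in the proof of Proposition~\ref{prop:main}.

Insert the expansions of Corollary~\ref{cor:J}(b) into the two Neumann series. This expands $\bR_2\bR_1$, and hence $u(\bA^{\epsilon,\delta})/U$, in powers of $\epsilon^2$ and $\delta^2$, with remainder $\Oo(\omega^N)$ after the terms of total degree less than $N$. By Lemma~\ref{lem:unique}, $u(\bA^{\epsilon,\delta})$ is a rescaled solution of \eqref{D6} determined by $U$, $\epsilon$ and $\delta$ alone. The parameters $\epsilon$ and $\delta$ vary independently, so the coefficients $\varphi_{jk}$ are unique. They are holomorphic in $z$ because the expansion is locally uniform. This proves \eqref{expansion}.

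By Corollary~\ref{cor:J}(b), the coefficient $\bR$ of $\epsilon^2$ in $\bR_2\bR_1$ is a matrix polynomial of degree at most two that vanishes at $0$. Conjugate by a constant diagonal matrix so that $\bA$ is the normal form
\[
\bA=\begin{bmatrix}q&\lambda-U\\ \frac z2\big(1+\frac1{U\lambda}\big)&-q\end{bmatrix}.
\]
The coefficient of $\epsilon^2$ in $\bA^{\epsilon,\delta}$ is $\bA_1=[\bR,\bA]+\dot\bR$. By admissibility, $\bA_1$ is traceless and $\Oo(\lambda)$, and
\begin{equation}\label{trace}
\Tr(\bA\bA_1)=\Tr(\bA\dot\bR)=\tfrac14z^2\lambda^2+\Oo(1).
\end{equation}
The vanishing of the $\lambda^3$ and $\lambda^2$ terms of $\bA_1$ gives
\[
\bR=\begin{bmatrix}(q-1)s_2\lambda&s_2\lambda^2+s_1\lambda\\ \frac12zs_2\lambda&-(q-1)s_2\lambda\end{bmatrix}
\]
for some $s_1$, $s_2$. Then \eqref{trace} gives
\[
s_2=\frac z6,\qquad s_1=-\frac23q(q-1)-\frac{z}{3U}+\frac{zU}6 .
\]
To first order, the zero of the upper right entry moves by $-\epsilon^2(\bA_1)_{12}(U)$. Therefore
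\[
\varphi_{10}=(2q-2)s_2U+(2q-1)s_1 ,
\]
which is \eqref{phi} because $q=(P+1)/4$. By Lemma~\ref{lem:iso}(c), $\varphi_{01}(U,P)=-\varphi_{10}(-1/U,-P)$. This proves part (a).

\subsection{Sharpness}

On the set where $L^{-1}\le|U|\le L$, formula \eqref{phi} and Lemma~\ref{lem:energy} give
\begin{equation}\label{lead}
\varphi_{10}+\varphi_{01}=-\tfrac23PE+\Oo(1+|z|).
\end{equation}

\begin{Lemma}\label{lem:lower}
Let $U$ be nonconstant and $\Theta>\pi$. There are $L>1$, $c>0$ and points $z_k\to\infty$ in $S_\Theta$ at which $L^{-1}\le|U|\le L$ and $|PE|\ge c|z_k|^{3/2}$.
\end{Lemma}

\begin{proof}
Suppose not. Fix $\Theta'$ with $\pi<\Theta'<\min(\Theta,2\pi)$, and put $t=\sqrt z$. For a sequence $t_k\to\infty$ with $t_k^2\in S_{\Theta'}$, consider $W_k(s)=U((t_k+s)^2)$.

Lemma~\ref{lem:energy} gives $|P|^2\le C|z|(|U|+|U|^{-1})$ for $|z|\ge1$. So the spherical derivatives of $W_k$ are locally bounded, and by Marty's theorem a subsequence converges on $\C$ to a limit $W$. If $W\equiv\infty$, then $\eta\to0$ locally uniformly in $s$, whereas \eqref{poly} and Lemma~\ref{lem:energy} give $\eta_{ss}\to16$. So $W\not\equiv\infty$, and by symmetry $W\not\equiv0$.

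Passing to the limit in \eqref{D8} and in the definition of $E$, we find
\[
W''=\frac{(W')^2}{W}+16\big(W^2+1\big),\qquad (W')^2=32W\big(W^2+2eW-1\big),
\]
with a constant $e$. Here $E/z\to e$ away from the zeros of $W$, and $\check E/z\to e$ away from its poles. (At poles, respectively zeros, use the maximum principle.) In particular $\mathcal F/|z|\to|e|$, where $\mathcal F$ is the function from the proof of Lemma~\ref{lem:energy}.

Our supposition implies $eW'\equiv0$. So there are two alternatives: either $W\equiv\pm\ii$ and $|e|=1$, or $e=0$ and $W$ is a translate of a fixed elliptic function with double zeros. The set of limit points of the continuous function $\mathcal F/|z|$ at infinity in $S_{\Theta'}$ is connected. Hence the same alternative holds for all sequences.

In the first alternative, $U\to\pm\ii$ in $S_{\Theta'}$, with a fixed sign. The function $F=\log(\mp\ii U)$ tends to zero and satisfies
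\[
F_{tt}+t^{-1}F_t=\pm32\ii\,\frac{\sinh F}{F}\,F .
\]
Regard this as a linear equation on the positive axis. Its coefficients converge, and the limiting characteristic roots have real parts $\pm4$. Since $F$ and $F_t$ tend to zero, they decay exponentially there. But $F$ is bounded and holomorphic in a sector of opening $\Theta'>\pi$ around that axis. By the Phragm\'en--Lindel\"of principle $F\equiv0$, so $U$ is constant, a contradiction.

In the second alternative, Hurwitz's theorem shows that far out in the sector the zeros of $U$ are uniformly separated in $t$, and that every $t$-disc of a certain fixed radius contains one. So the disc $|t-T|<T/2$ contains at least $cT^2$ zeros when $T$ is large. By \eqref{E}, the only singularities of $E\,\dd z/z$ are simple poles of residue $\frac12$ at these zeros. Indent the boundary circle so that it stays at a fixed distance from the zeros. The resulting contour has length $\Oo(T^2)$ in the $z$-plane, and $E/z\to0$ uniformly on it. Thus $\oint E\,\dd z/z=o(T^2)$, which contradicts the residue theorem.
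\end{proof}

By \eqref{lead} and Lemma~\ref{lem:lower}, $\varphi_{10}+\varphi_{01}\not\equiv0$. Fix a small $\omega_0\in(0,\gamma^{3/2})$, and choose even $n_k$ with $|z_k|^{3/2}/n_k^2\to\omega_0$. Then $|z_k|\le\gamma n_k^{4/3}$ for large $k$. By \eqref{expansion} with $N=2$,
\[
\big|U_{n_k}(z_k)/U(z_k)-1\big|\ge\tfrac23c\,\omega_0-C\omega_0^2-o(1).
\]
The right-hand side is bounded away from zero if $\omega_0$ is small, and $L^{-1}\le|U(z_k)|\le L$. This proves part (b).

\section{Exceptional chains and proof of Theorem~\ref{thm:main} for non-cyclic triples}\label{sec:exc}

Shifting the index changes neither the lines nor $a-b$. So we may assume $\re(a+b+1)>0$, and then every step of the chain is a bijection. We construct two families of chains, and then show that they exhaust the non-cyclic triples.

\subsection{Construction of small solutions}

The relations $u_{n+1}=-g_n/f_n$ and \eqref{phat} can be written as
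\begin{equation}\label{pn}
p_n=\frac{b_n+1}2+\frac{a_n+b_n+1}{2}\,\frac{u_nu_{n+1}}{1-u_nu_{n+1}},\qquad p_{n-1}+p_n=\frac12+x\Big(u_n+\frac1{u_n}\Big).
\end{equation}
Eliminating $p_n$ gives
\begin{equation}\label{dP}
\frac{x}{u_n}=b_n-xu_n+\frac{a_n+b_n+1}{2}\,\frac{u_nu_{n+1}}{1-u_nu_{n+1}}+\frac{a_n+b_n-1}{2}\,\frac{u_nu_{n-1}}{1-u_nu_{n-1}} .
\end{equation}
In this section $c=10^{-5}$, and $N$ is large in terms of $a$ and $b$.

\begin{Lemma}\label{lem:contr}
Let $0<|x|\le cN$ and $|y|<\frac14$. Then \eqref{dP}, for $n\ge N$ and with $u_{N-1}=y$, has a unique solution with $\sup|u_n|\le\frac14$. It is holomorphic in $(x,y)$, and $0<|u_n|\le2|x|/n$ for $n\ge N$.
\end{Lemma}

\begin{proof}
On the ball of radius $\frac14$ in $\ell^\infty$, the right-hand side $D_n$ of \eqref{dP} satisfies $|D_n-n|\le n/2$. So the holomorphic map $(u_n)\mapsto(x/D_n)$ sends this ball into the ball of radius $2c$. By Cauchy's estimates it is a contraction on the smaller ball.
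\end{proof}

The values $(u_N,p_N)$ are Cauchy data at $x$ for a solution of the $N$th equation, and so they define a chain $\Gamma_N(x,y)$. By \eqref{pn}, the members of this chain take the values $u_n$ at $x$ for $n\ge N-1$. In particular, different $y$ give different chains. By uniqueness,
\begin{equation}\label{nest}
\Gamma_N(x,y)=\Gamma_{N+1}\big(x,u_N(x,y)\big).
\end{equation}
Let $\mathcal L_0(x)$ be the set of all these chains, for fixed $x\in\mathcal R$. Let $\mathcal L_\infty(x)$ be the analogous set obtained through the symmetry of Lemma~\ref{lem:iso}(c). The two sets are disjoint, since $u_n(x)$ tends to $0$ on the first and to $\infty$ on the second.

\begin{Lemma}\label{lem:inv}
The line $v_0$ is invariant on $\mathcal L_0(x)$, and $v_\infty$ is invariant on $\mathcal L_\infty(x)$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $\mathcal L_0(x)$. For $\psi\in v_0$ at level $n$, the ratio $\psi_2/\psi_1$ has an asymptotic power series $r_n(\lambda)$ at $0$, which solves the Riccati equation associated with \eqref{Lax}. By \eqref{Schl},
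\[
r_n=\frac{f_n}{x/u_{n+1}-x\lambda+\lambda r_{n+1}} .
\]
For large $n$ we have $|f_n|\le2n|x|$ and $|x/u_{n+1}|\ge n/2$. So for $|\lambda|\le1$, the right-hand side, as a function of $r_{n+1}$, maps the disc of radius $8|x|$ into itself. The truncations of the resulting continued fraction are therefore holomorphic and uniformly bounded in the unit disc. Each of their Taylor coefficients eventually equals that of $r_n$. Hence $r_n$ converges, and
\[
(1,r_n)^\top\exp\int\big(d+(\lambda-u_n)r_n\big)\frac{\dd\lambda}{\lambda}
\]
solves \eqref{Lax}. This solution is an eigenvector of $M$. Near $0$ it behaves like $\ee^{x/(2\lambda)}$ times a power of $\lambda$, so it spans $v_0$.
\end{proof}

\subsection{The exceptional monodromy data}

The symmetry of Lemma~\ref{lem:iso}(c) exchanges cases (ii) and (iii), so we now assume $\re a\ge\re b$.

\begin{Lemma}\label{lem:distinct}
If $v_\infty$ is invariant, then $v_\infty\ne v_0$ and $v_\infty\ne w_0$.
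\end{Lemma}

\begin{proof}
Let $\psi$ span $v_\infty$. Its first component $\psi_1$ is not identically zero, because $A_{12}\not\equiv0$. The function $\ee^{x\lambda/2}\lambda^{a/2}\psi_1$ is single-valued and bounded at $\infty$. If $\psi\in v_0$ (upper signs) or $\psi\in w_0$ (lower signs), the reflection of \eqref{asy} gives
\[
\psi_1=\Oo\big(\ee^{\pm x/(2\lambda)}\lambda^{(1\pm b)/2}\big),\qquad\lambda\to0,
\]
in a sector of opening greater than $2\pi$. Since $\re(a\pm b+1)>0$, the function $\ee^{x\lambda/2\mp x/(2\lambda)}\lambda^{a/2}\psi_1$ is holomorphic on the sphere and vanishes at $0$. So it vanishes identically, a contradiction.
\end{proof}

If both lines are invariant, they are therefore distinct. Their eigenvalues $\ee^{-\ii\pi a}$ and $-\ee^{\ii\pi b}$ then have product $1$, so $a-b$ is an odd integer, and it is positive under our assumption. Thus the chains of type (iii) form the set $Z_\infty$ on which $v_\infty$ is invariant. The chains of type (ii) form the set $Z_0$ on which $v_0$ is invariant and $v_\infty$ is not. We define a coordinate $\sigma\in\C$ on each set.

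\begin{itemize}
\item On $Z_\infty$, choose a basis in which $v_\infty,v_0,w_0$ are spanned by $(1,0),(0,1),(1,1)$. Then $M$ is upper triangular with diagonal $(\ee^{-\ii\pi a},\ee^{\ii\pi a})$, and \eqref{w} gives $M_{12}=\ee^{\ii\pi a}+\ee^{\ii\pi b}$. The line $w_\infty$ is spanned by a vector $(\sigma,1)$.
\item On $Z_0$, choose a basis in which $v_0,v_\infty,Mv_\infty$ are spanned by $(1,0),(0,1),(1,1)$. Then $M$ is upper triangular with diagonal $(-\ee^{\ii\pi b},-\ee^{-\ii\pi b})$ and $M_{12}=M_{22}$, and $w_\infty$ is determined by \eqref{w}. The line $w_0$ is spanned by a vector $(\sigma,1)$.
\end{itemize}

In both cases $\sigma$ determines the monodromy data, so $\sigma$ is injective by Lemma~\ref{lem:unique}. It is a cross-ratio of lines. Hence it does not depend on $x$ or on the level $n$, and it is holomorphic on holomorphic families contained in $Z_\infty$ or in $Z_0$.

\begin{Lemma}\label{lem:fill}
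For every $x\in\mathcal R$ we have $\mathcal L_\infty(x)=Z_\infty$ and $\mathcal L_0(x)=Z_0$. The coordinate $\sigma$ maps each of these sets bijectively onto $\C$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:inv}, $\mathcal L_\infty(x)\subset Z_\infty$. Let $\sigma_N(y)$ be the coordinate of the chain in $\mathcal L_\infty(x)$ with level $N$ and parameter $y$. This function is univalent for $|y|<\frac14$. By \eqref{nest}, $\sigma_N=\sigma_{N+1}\circ\iota_N$ with $|\iota_N|\le2|x|/N$. Cauchy's estimate gives $|\iota_N'|\le16|x|/N$ for $|y|\le\frac18$.

Fix one chain, and let $y_N\to0$ be its parameters. The chain rule gives $|\sigma_N'(y_N)|\to\infty$, while $\sigma_N(y_N)$ is constant. By Koebe's one-quarter theorem, the images of the $\sigma_N$ exhaust $\C$. Since $\sigma$ is injective on $Z_\infty$, it follows that $\mathcal L_\infty(x)=Z_\infty$.

The set $\mathcal L_0(x)$ is disjoint from $\mathcal L_\infty(x)=Z_\infty$, so it lies in $Z_0$ by Lemma~\ref{lem:inv}. The same argument shows that it fills $Z_0$.
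\end{proof}

\subsection{Uniformity in $x$}

Fix a chain in $Z_0$. The argument for $Z_\infty$ is the same, applied to $-1/u_n$. Say that the chain is \emph{captured at level $N$} at a point $x$ with $|x|\le cN$ if it equals $\Gamma_N(x,y)$ with $|y|\le\frac18$.

The function $\sigma(\Gamma_N(x,y))$ is holomorphic in $(x,y)$ and univalent in $y$. By the implicit function theorem and the injectivity of $\sigma$, a representation of the chain as $\Gamma_N(x,y)$ persists along any path in $|x|\le cN$ for as long as $|y|$ stays away from $\frac14$. Along such a path $y=u_{N-1}(x)$, and \eqref{ham} and \eqref{pn} give
\begin{equation}\label{yode}
|\vartheta y-2Ny|\le N|y|+2|x| .
\end{equation}
We use this in three steps. All arcs below lie in $S_\Theta$.

\emph{The unit arc.} By Lemma~\ref{lem:fill}, \eqref{nest} and compactness, the chain is captured at some common level $N$ on the whole arc $|x|=1$.

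\emph{Moving outward.} Suppose the chain is captured at level $N$ on the arc $|x|=r\le cN$. At level $N+1$ we then have $|y|\le2c$ on this arc. By \eqref{yode} and Gronwall's inequality along rays, $|y|\le3\ee^7c<\frac18$ up to the radius $\min\{r(1+2/N),c(N+1)\}$. The product of the factors $1+2/N$ grows like $N^2$. Hence, for all large $N$, the chain is captured at level $N$ on the arc $|x|=cN$.

\emph{Moving inward.} If $|y|=\frac18$, then \eqref{yode} gives $\re(\vartheta y/y)\ge N-16cN>0$. So capture persists as $|x|$ decreases along a ray.

It follows that $|u_n(x)|\le2|x|/n$ for all $n\ge N$ and all $x\in S_\Theta$ with $|x|\le cN$, once $N$ is large. Take $N=n-1$ and substitute this bound into \eqref{dP}. We obtain
\[
\frac{x}{u_n(x)}=b_n+\Oo\big(|x|^2/n\big),\qquad x\in S_\Theta,\quad |x|\le c(n-1).
\]
This is the estimate in case (ii), with $c_*=c/2$. The parametrization by $\C$ is given by Lemma~\ref{lem:fill}. The proof of Theorem~\ref{thm:main} is complete.

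\end{document}
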